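\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathscr{M}}
\renewcommand{\aa}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp asymptotics for collapse]{Sharp asymptotics for collapse in\\ harmonic activation and transport}
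\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harmonic activation and transport rearranges an $n$-element subset of $\Z^2$: an element chosen by harmonic measure performs a random walk and stops just before it would hit another element. Calvert, Ganguly and Hammond proved that a configuration of diameter $d$ collapses, in $(\log d)^{1+o_n(1)}$ steps, to a diameter bounded by a tower of $4n$ exponentials.

We prove that it collapses to diameter $\sqrt{2n}$ in at most $n^{Cn}\log(1+d)$ steps on average. The final diameter and the dependence on $d$ are of optimal order. For fixed $n$, we identify the limit law of the collapse time divided by $\log d$. It is the law of the absorption time of a finite Markov chain built from an electrical network.

We also find the exact rate of decay of the stationary diameter. For $n\geq 4$, it exceeds $r$ with probability $\exp(-(\kappa_n+o(1))r/\sqrt{\log r})$, where $\kappa_n$ is given by an eigenvalue problem and $\kappa_4=\pi$.
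\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Collapse in harmonic activation and transport}

Let $(S_j)_{j\geq0}$ be simple random walk on $\Z^2$, with law $\P_x$ when $S_0=x$. For a finite, nonempty set $A$, let $\tau_A=\inf\{j\geq1:S_j\in A\}$. The harmonic measure of $A$ is $\H_A(y)=\lim_{|x|\to\infty}\P_x(S_{\tau_A}=y)$. Calvert, Ganguly and Hammond \cite{CGH} introduced the following Markov chain.

\begin{definition}[Harmonic activation and transport]
Let $U_0\subset\Z^2$ have $n\geq2$ elements. Given $U_t$, activate an element $X_t$ with law $\H_{U_t}$ and put $W_t=U_t\setminus\{X_t\}$. Run a random walk from $X_t$ and set $U_{t+1}=W_t\cup\{S_{\tau_{W_t}-1}\}$. The chain $(U_t)$ is called HAT, and $\PP_U$ is its law from $U_0=U$. Its level-$R$ collapse time is
\[\TT(R)=\inf\{t\geq1:\diam(U_t)\leq R\}.\]
\end{definition}

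Put $\theta_0(r)=r$ and $\theta_m(r)=\theta_{m-1}(r)+e^{\theta_{m-1}(r)}$. The main theorem of \cite{CGH}, Theorem 1.5 there, says that if $d=\diam(U)$ exceeds $\theta_{4n}(cn)$, then
\begin{equation}\label{eq:old}
\PP_U\Big(\TT\big(\theta_{4n}(cn)\big)\leq(\log d)^{1+n^{-2}}\Big)\geq1-e^{-n}.
\end{equation}
Its authors draw two conclusions. First, modulo translations HAT has a unique stationary distribution $\pi_n$, and $\pi_n(\diam\geq r)\leq\exp(-r/(\log r)^{1+o_n(1)})$ for $r\geq2\theta_{4n}(cn)$ \cite[Theorem 1.6]{CGH}. Second, if $\MM_t$ is the center of mass of $U_t$, then $t^{-1/2}\MM_{st}$ converges, as a process in $s$, to planar Brownian motion. Its coordinate diffusivity $\chi^2(n)$ lies between $1/\theta_{5n}(cn)$ and $\theta_{5n}(cn)$ \cite[Theorem 1.8]{CGH}.

An input to \eqref{eq:old} is the following bound for $n$-element sets \cite[Theorem 1.9]{CGH}:
\begin{equation}\label{eq:least}
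\H_A(x)>0\quad\Longrightarrow\quad\H_A(x)\geq e^{-Cn\log n}.
\end{equation}
Cai, Kozma, Procaccia and Zhang \cite{CKPZ} improved this to $e^{-Cn}$, and Cai, Procaccia and Zhang \cite{CPZ} found the exponential rate. Calvert \cite{Cal} proved that HAT is transient in five or more dimensions when $n\geq4$. These results leave the tower in \eqref{eq:old} in place, because it comes from the way configurations are divided into clusters. We know of no earlier improvement of \eqref{eq:old}.

Our first result removes both the tower and the excess power of $\log d$.

\begin{theorem}\label{thm:collapse}
There is a universal constant $C$ such that, for every $U\subset\Z^2$ with $n\geq2$ elements and diameter $d$,
\[\EE_U\,\TT(\sqrt{2n})\leq n^{Cn}\log(1+d).\]
Moreover, for all $t\geq1$,
\[\PP_U\big(\TT(\sqrt{2n})>t\big)\leq\exp\Big(1-\frac{t}{n^{Cn}\log(d+t)}\Big).\]
\end{theorem}

No $n$-element set has diameter below $\sqrt n-1$, so the level is optimal up to a constant factor. Theorem \ref{thm:limit} shows that the order $\log d$ is optimal for every $n\geq4$. The towers also disappear from the two consequences of \eqref{eq:old}.

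\begin{corollary}\label{cor:towers}
There is a universal constant $C$ such that, for all $n\geq2$ and $r\geq2$,
\[\pi_n(\diam\geq r)\leq\exp\Big(1-\frac{r}{n^{Cn}\log r}\Big)\qquad\text{and}\qquad n^{-Cn}\leq\chi^2(n)\leq n^{Cn}.\]
\end{corollary}

\subsection{Exact asymptotics and the exchange process}

We now fix $n$. The limit law of the collapse time depends on the initial configuration only through the following data.

\begin{definition}[Profile]
Consider a sequence of configurations $U$, indexed by numbers $L\to\infty$. It has profile $(\alpha,m)$ at scale $L$ if there are partitions $U=\bigcup_{i\in I}U^i$ into clusters, of sizes $m_i\geq1$, such that
\[\log(1+\diam(U^i))=o(L)\qquad\text{and}\qquad L^{-1}\log\dist(U^i,U^j)\to\alpha_{ij}\in(0,\infty)\quad\text{for }i\neq j.\]
\end{definition}

With $\alpha_{ii}=0$, the function $\alpha$ is an ultrametric on $I$. Every sequence with $\log\diam(U)=O(L)$ has a subsequence with a profile. To see this, label the elements, make all the ratios $L^{-1}\log|x-y|$ converge, and group together the elements for which the limit is zero.

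An ultrametric on two or more points is represented by a rooted tree. The points are its leaves, at height zero, and the ancestral lines of $i$ and $j$ meet at height $\alpha_{ij}$. Give each edge a resistance equal to its length. Let $h_i$ be the current which exits at $i$ when a unit current enters at the root and all leaves are grounded. For $i\neq j$, let $\cc_{ij}$ be the current which exits at $i$ when $j$ is held at potential one and the other leaves are grounded. All of these numbers are positive. For two points, $h_1=h_2=\frac12$ and $\cc_{12}=1/(2\alpha_{12})$.

Let $g_A$ be the function which vanishes on $A$, is harmonic off $A$, and equals $\frac2\pi\log|z|+O(1)$ at infinity. For $|A|\geq2$ and $m\geq2$, define the \emph{emission rates}
\[\omega(A)=\sum_{x\in A}\H_A(x)\,g_{A\setminus\{x\}}(x)\qquad\text{and}\qquad\omega_m=\sum_A\pi_m(A)\,\omega(A).\]

\begin{definition}[Exchange process]
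The exchange process with data $(\alpha,m)$ starts with $m_i$ particles at each site $i\in I$. It stops at the first time $\zeta$ at which only one site is occupied. Until then, particles move between occupied sites as follows, with $h$ and $\cc$ computed from the restriction of $\alpha$ to the occupied sites.
\begin{enumerate}
\item If no site holds exactly one particle, then a particle moves from $i$ to $j$ at rate $\frac\pi2h_i\cc_{ij}\,\omega_{m_i}$, where $m_i$ is the current number of particles at $i$.
\item Otherwise, a site $i$ holding exactly one particle is chosen at once, with probability proportional to $h_i$. Its particle moves to $j$ with probability proportional to $\cc_{ij}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:limit}
Fix $n\geq2$. Suppose that $U$ has profile $(\alpha,m)$ at scale $L$, and that $\sqrt{2n}\leq R=e^{o(L)}$. Then $\TT(R)/L$ converges to $\zeta$, in distribution and with all moments. Consequently, the limit
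\[\gamma_n=\lim_{d\to\infty}\frac1{\log d}\ \max_{|U|=n,\ \diam(U)\leq d}\EE_U\,\TT(\sqrt{2n})\]
exists, and it is the supremum of $\EE\zeta$ over the data with $\alpha\leq1$. We have $\gamma_4=4/\pi$. For universal positive constants $c$ and $C$ and all $n\geq4$,
\begin{equation}\label{eq:gamma}
c\,n^{3/2}\leq\gamma_n\leq n^{Cn}.
\end{equation}
\end{theorem}

The exchange process also governs large diameters at stationarity. These are much rarer than the bound of \cite{CGH}, or even Corollary \ref{cor:towers}, suggests.

\begin{theorem}\label{thm:tail}
For every $n\geq4$, the constant $\kappa_n$ defined in \eqref{eq:kappa} is positive and finite, and
\[\pi_n(\diam\geq r)=\exp\Big(-\big(\kappa_n+o(1)\big)\frac{r}{\sqrt{\log r}}\Big)\qquad\text{as }r\to\infty.\]
In particular, $\kappa_4=\pi$.
\end{theorem}

The dependence on $n$ is not settled here. We do not know whether $\gamma_n$, or the typical diameter under $\pi_n$, grows polynomially. Theorem \ref{thm:limit} locates the difficulty. For two clusters with $\alpha_{12}=1$, the exchange process is a birth-and-death chain which steps down from $m$ at rate $\frac\pi8\omega_m$ and up at rate $\frac\pi8\omega_{n-m}$. Its absorption time involves products of order $n$ of the ratios $\omega_{n-m}/\omega_m$. We prove only that $m^{-1}\leq\omega_m\leq Cm^{-1/2}$.

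\subsection*{Organization}
Section \ref{sec:overview} describes the ideas, and Section \ref{sec:estimates} contains the random walk estimates. Theorem \ref{thm:collapse} and Corollary \ref{cor:towers} are proved in Section \ref{sec:collapse}, Theorem \ref{thm:limit} in Section \ref{sec:limit}, and Theorem \ref{thm:tail} in Section \ref{sec:tail}. The appendix records some facts about the tree network. From \cite{CGH} we use only the invariance principle for $\MM_t$ and, in Section \ref{sec:lower}, the bound \eqref{eq:least}.

\section{Conceptual overview}\label{sec:overview}

\subsection{Collapse without a hierarchy of clusters}
A configuration of diameter $d$ can be cut in two along a gap of width $d/n$. As in \cite{CGH}, we wait until one side has lost all of its elements to the other. An activated element whose nearest neighbor is at distance $\ell$ crosses the gap with probability at most of order $(1+\log\ell)/\log d$. So a sparse side may emit elements much faster than a dense one. In \cite{CGH}, this effect is controlled by making the clusters exponentially smaller than their separation, which is the source of the tower.

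We use instead that sparseness is quickly spent and slowly rebuilt. We define a nonnegative functional $\Phi_1$, initially of size $O(n\log d)$, which changes by at most $C-c\log\ell$ in each step. Thus $\log\ell$ is bounded on average over time, whatever the shapes of the two sides. The same functional at a larger length scale then shows that the closing of gaps outweighs the growth of the configuration.

\subsection{Well separated clusters}
Between exchanges of elements, distant clusters evolve almost as independent copies of HAT. Calvert \cite{Cal} made a comparison of this kind in high dimensions. In the plane, Theorem \ref{thm:collapse} shows that the clusters reach equilibrium long before the next exchange, so their emission rates can be averaged. The logarithmic interaction between clusters leads to a linear system, as in the physics of planar Ostwald ripening \cite{LD}. In our limit, it is the Dirichlet problem on a tree.

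The scale in Theorem \ref{thm:tail} has a simple heuristic explanation. Two clusters at distance about $r$ both survive $t$ steps with probability about $e^{-ct/\log r}$. They diffuse a distance $r$ in this time with probability about $e^{-cr^2/t}$. The product is greatest when $t$ is of order $r\sqrt{\log r}$.

\section{Harmonic measure and transport estimates}\label{sec:estimates}

In this section and the next, $c$ and $C$ are universal positive constants which may change from line to line. We often use that the diameter grows by at most one per step, and that every element of $U_t$ is within distance $t$ of $U_0$.

\subsection{Potential theory}
Write $\Delta f(x)=\frac14\sum_{y\sim x}f(y)-f(x)$ and $\sigma_A=\inf\{j\geq0:S_j\in A\}$. Let $G_A$ be the Green function of the walk killed on $A$. We use the following standard facts; see \cite[Chapters 1 and 2]{Law} and \cite[Chapter 3]{Pop}.

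The potential kernel $\aa$ is nonnegative, vanishes at the origin $o$, and satisfies $\Delta\aa=\1_{\{o\}}$ and
\[\aa(x)=\tfrac2\pi\log|x|+\mathrm{const}+O(|x|^{-2}),\qquad G_{\{o\}}(x,y)=\aa(x)+\aa(y)-\aa(x-y).\]
The function $g_A$ is nonnegative and $\Delta g_A=\H_A$. For any $w\in A$,
\begin{equation}\label{eq:g}
g_A(z)=\aa(z-w)-\E_z\,\aa(S_{\sigma_A}-w)=\sum_{y\in A}\H_A(y)\big(\aa(z-y)-\aa(w-y)\big).
\end{equation}
Lastly, if $\dist(z,A)\geq C(1+\diam(A))$, then $\P_z(S_{\tau_A}=y)$ is within a factor of two of $\H_A(y)$.

We record three consequences. First, by \eqref{eq:g},
\begin{equation}\label{eq:gbounds}
\frac2\pi\log\frac{\dist(z,A)}{1+\diam(A)}-C\leq g_A(z)\leq\min_{w\in A}\aa(z-w).
\end{equation}
Second, let $x\notin W$. The function $g_W-g_{W\cup\{x\}}$ is bounded and vanishes on $W$, and its Laplacian off $W$ is $-\H_{W\cup\{x\}}(x)\1_{\{x\}}$. Hence
\begin{equation}\label{eq:gH}
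g_W(x)=\H_{W\cup\{x\}}(x)\,G_W(x,x),\qquad\text{where }1\leq G_W(x,x)\leq2\min_{w\in W}\aa(x-w).
\end{equation}
Third, let $y\notin W$ be adjacent to $W$. Since $G_W(z,y)=\P_z(\sigma_{\{y\}}<\sigma_W)\,G_W(y,y)$,
\begin{equation}\label{eq:far}
\tfrac12g_W(y)\leq G_W(z,y)\leq2g_W(y)\qquad\text{if }\dist(z,W)\geq C(1+\diam(W)).
\end{equation}
Note also that $\P_x(S_{\tau_W-1}=y)=G_W(x,y)\varphi_W(y)$, where $\varphi_W(y)$ is the fraction of the neighbors of $y$ which lie in $W$.

\subsection{Lower bounds for one step}
The first lemma lets the walk travel far away and then return, as in \cite[Section 7]{CGH}.

\begin{lemma}\label{lem:step}
Let $U$ have $n\geq2$ elements and diameter at most $d$.
\begin{enumerate}
\item Let $x\in U$ and $W=U\setminus\{x\}$, and let $y\notin W$ be adjacent to $W$. Then
\[G_W(x,y)\geq\frac{c\,g_W(x)\,g_W(y)}{\log(2+d)}.\]
In particular, HAT moves $x$ to $y$ with probability at least $c\,\H_U(x)^2\,\H_{W\cup\{y\}}(y)/\log(2+d)$.
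\item Let $U=A\cup B$ be a partition. The probability that an element of $A$ is activated and that its walk first hits the remaining elements in $B$ is at least
\[\frac{c\,\H_U(A)^2\,\H_U(B)}{n\log(2+d)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a disk about $x$ of radius $C(2+d)$, large enough for \eqref{eq:far} to hold on its exterior boundary. There $g_W\leq C\log(2+d)$. By optional stopping for $g_W$, the walk from $x$ exits the disk before hitting $W$ with probability at least $c\,g_W(x)/\log(2+d)$. The strong Markov property and \eqref{eq:far} give the bound on $G_W$. The rest of (1) follows from \eqref{eq:gH}.

For (2), let $x\in A$. By (1) and the identity $\Delta g_W=\H_W$,
\[\P_x(S_{\tau_W}\in B)=\frac14\sum_{w\in B}\sum_{y\sim w}G_W(x,y)\geq\frac{c\,g_W(x)\,\H_W(B)}{\log(2+d)}\geq\frac{c\,\H_U(x)\,\H_U(B)}{\log(2+d)}.\]
Multiply by $\H_U(x)$, sum over $A$, and apply the Cauchy--Schwarz inequality.
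\end{proof}

The next lemma lists three situations in which harmonic measure is far larger than \eqref{eq:least} guarantees.

\begin{lemma}\label{lem:hm}
Let $n\geq2$ and $1\leq|W|\leq n$. Suppose that $x\notin W$ and that $A=W\cup\{x\}$ has diameter at most $d$.
\begin{enumerate}
\item If $\dist(x,W)\geq d/(4n)$ and $d\geq n^{Cn}$, then $\H_A(x)\geq c/n$.
\item If $\dist(x,W)\geq C(1+\diam(W))$, then $\H_A(x)\geq c/\log d$.
\item If $x$ lies in the top or bottom row of $A$, then $\H_A(x)\geq c/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $w$ with $\H_W(w)\geq1/n$ and use the sum in \eqref{eq:g}. The difference $\aa(x-y)-\aa(w-y)$ is at least $-C\log n$ for every $y\in W$, and at least $c\log d$ for $y=w$. Hence $g_W(x)\geq cn^{-1}\log d-C\log n$. By the lower bound on $d$, this is at least $c'n^{-1}\log d$. Now apply \eqref{eq:gH}.

In (2), we have $g_W(x)\geq1$ by \eqref{eq:gbounds}, and \eqref{eq:gH} applies again.

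For (3), suppose that $x$ is in the top row. Then $\H_A(x)=\Delta g_A(x)\geq\frac14g_A(x+e_2)$. With probability at least $c/d$, the walk from $x+e_2$ climbs $Cd$ rows before it returns to the row of $x$. There $g_A\geq1$, so $g_A(x+e_2)\geq c/d$ by optional stopping.
\end{proof}

\section{Bounding the time of collapse}\label{sec:collapse}

List the sites of $\{0,\dots,\lceil\sqrt n\,\rceil-1\}^2$ row by row, from bottom to top and from left to right. Let $Q_n$ consist of the first $n$ of them, and let $\TT$ be the first time $t\geq1$ at which $U_t$ is a translate of $Q_n$. Since $\diam(Q_n)\leq\sqrt{2n}$, we have $\TT(\sqrt{2n})\leq\TT$. \emph{We prove Theorem \ref{thm:collapse} with $\TT$ in place of $\TT(\sqrt{2n})$}, and later use it in this form.

\subsection{A measure of sparseness}
For $R\geq1$ and a finite, nonempty set $U$, define
\[\Phi_R(U)=\int_{\R^2}\bigg(\frac1{(R+\dist(z,U))^2}-\frac1{(R+|z|)^2}\bigg)\,dz.\]
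The integrand is $O(|z|^{-3})$ at infinity. Write $\ell_t=\dist(X_t,W_t)$ for the distance from the activated element to the others.

\begin{lemma}\label{lem:phi}
We have $0\leq\Phi_R(U)\leq2\pi|U|\log(1+\diam(U))$. Every step of HAT satisfies
\[\Phi_R(U_{t+1})-\Phi_R(U_t)\leq\frac{2\pi}R-c\log^+(\ell_t/R).\]
\end{lemma}

\begin{proof}
For a singleton $\{u\}$, the integrand is odd under $z\mapsto u-z$, so $\Phi_R(\{u\})=0$. A transported element lands at distance one from $W_t$. Both claims therefore follow from
\[c\log^+(\ell/R)\leq\Phi_R(W\cup\{x\})-\Phi_R(W)\leq2\pi\log(1+\ell/R),\qquad\ell=\dist(x,W).\]
To prove this, put $s=|z-x|$. Since $\dist(z,W)\leq s+\ell$, adding $x$ raises the integrand by at most $(R+s)^{-2}-(R+\ell+s)^{-2}$. The integral of this over the plane is $2\pi\log(1+\ell/R)$. Adding $x$ never lowers the integrand. Where $R/4\leq s\leq\ell/4$, it raises it by at least $(R+s)^{-2}-(R+3s)^{-2}\geq cs^{-2}$. Integrating over this annulus gives the lower bound.
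\end{proof}

\subsection{Proving Theorem \ref{thm:collapse}}
We state two propositions, deduce the theorem and its corollary, and then prove the propositions. The first says that a very isolated element is soon activated.

\begin{proposition}\label{prop:gap}
There are numbers $2\leq\Lambda,d_0\leq n^{Cn}$ such that, if $|U|=n$ and $d=\diam(U)\geq d_0$, then
\[\PP_U\Big(\ell_t\geq\frac d{2n}\text{ for some }t<\Lambda\log d\Big)\geq\frac12.\]
\end{proposition}

The second forms $Q_n$ at a polynomial cost per element.

\begin{proposition}\label{prop:square}
If $|U|=n$ and $L\geq\max\{n,\log\diam(U)\}$, then $\PP_U(\TT\leq2n)\geq L^{-Cn}$. From $Q_n$, with probability at least $n^{-Cn}$, the set $U_n$ is a translate of $Q_n$ by a vector with positive second coordinate.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Let $R$ be a large constant multiple of $\Lambda$, and put $d_1=\max\{d_0,(2nR)^2\}\leq n^{Cn}$. Divide time into consecutive blocks. A block which begins with diameter $d'>d_1$ has length $b=\lceil\Lambda\log d'\rceil$. We stop when a block would begin with diameter at most $d_1$.

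If $d'>d_1$, then $d'/(2nR)\geq\sqrt{d'}$. By Lemma \ref{lem:phi} and Proposition \ref{prop:gap}, the conditional mean of the change in $\Phi_R$ over a block is at most
\[\frac{2\pi b}R-\frac c4\log d'\leq-\frac{c'b}\Lambda.\]
Since $\Phi_R\geq0$, the expected total length of the blocks is at most $C\Lambda\,\Phi_R(U)\leq C\Lambda n\log(1+d)$.

Once the diameter is at most $d_1$, Proposition \ref{prop:square} gives probability at least $n^{-Cn}$ of forming a translate of $Q_n$ within $2n$ steps. If this fails, then the diameter is at most $d_1+2n$ and we start again. Hence
\[\EE_U\TT\leq C\Lambda n\log(1+d)+n^{Cn}\big(2n+C\Lambda n\log(1+d_1+2n)\big)\leq n^{C'n}\log(1+d).\]
Up to time $t$, the diameter is at most $d+t$. Apply Markov's inequality on consecutive intervals of length $b'=\lceil e\,n^{C'n}\log(1+d+t)\rceil$. This gives $\PP_U(\TT>t)\leq e^{-\lfloor t/b'\rfloor}$, which implies the tail bound.
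\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:towers}]
Let $N=n^{Cn}$ be the factor in Theorem \ref{thm:collapse}. Decomposing $\pi_n$ over an excursion from $Q_n$ gives, for $r\geq2\sqrt{2n}$,
\[\pi_n(\diam\geq r)\leq\sum_{t\geq r/2}\PP_{Q_n}(\TT>t)\leq\sum_{t\geq r/2}\exp\Big(1-\frac t{2N\log t}\Big).\]
If $r/\log r$ exceeds a large fixed power of $N$, then the sum is at most $\exp(-r/(8N\log r))$. Otherwise the claimed bound is trivial, once $C$ is increased.

The displacements of the center of mass between successive visits to translates of $Q_n$ are independent copies of a vector $Z\in\Z^2$, and $|Z|\leq\TT+\sqrt{2n}$. By the invariance principle, $Z$ has mean zero and $\chi^2(n)=\EE_{Q_n}[Z_2^2]/\EE_{Q_n}\TT$. Theorem \ref{thm:collapse} bounds the numerator and the denominator by $n^{Cn}$, and the denominator is at least one. By Proposition \ref{prop:square}, one of the first $n$ displacements has $Z_2\neq0$ with probability at least $n^{-Cn}$. So $\EE_{Q_n}[Z_2^2]\geq n^{-Cn-1}$.
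\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}
Put $L=\log d$. We take $d_0=n^{C_0n}$, where $C_0$ is chosen after all other constants. Project $U$ onto the line through two elements at distance $d$. The largest gap in the projection gives a partition $U=A\cup B$ into nonempty sets with $\dist(A,B)\geq d/n$.

For $t\leq t_*=\lfloor d/(4n)\rfloor$, let $A_t$ and $B_t$ be the sets of elements of $U_t$ within distance $t$ of $A$ and of $B$. They partition $U_t$, and
\[\dist(A_t,B_t)\geq\frac d{2n},\qquad\diam(U_t)\leq2d.\]
Let $\eta$ be the first time at which one of them is empty, with $\eta=\infty$ if this does not happen by time $t_*$. If $\eta$ is finite, then $X_{\eta-1}$ was alone on its side, so $\ell_{\eta-1}\geq d/(2n)$. It therefore suffices to show that $\PP_U(\eta\leq\Lambda L)\geq\frac12$.

Fix $t<\eta\wedge t_*$ and condition on the past. Let $p(x)$ be the probability that $x$, if activated, changes sides. By Lemma \ref{lem:hm}(1), any $x\in A_t$ satisfies $\H_{U_t}(A_t)\geq\H_{B_t\cup\{x\}}(x)\geq c/n$. The same bound holds for $B_t$. Lemma \ref{lem:step}(2) then gives
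\begin{equation}\label{eq:out}
\sum_{x\in A_t}\H_{U_t}(x)\,p(x)\geq\frac c{n^4L}.
\end{equation}
In the other direction, let $w$ be a nearest other element to $x$, at distance $\ell$. Then
\begin{equation}\label{eq:in}
p(x)\leq C(1+\log\ell)/L.
\end{equation}
This is trivial if $\ell\geq d/(2n)$. Otherwise $w$ is on the same side as $x$, so the walk must reach distance $d/(2n)$ from $w$ before hitting $w$. Optional stopping for $\aa(\cdot-w)$ then gives \eqref{eq:in}.

Define
\[Z_t=|A_t|+C_1\Phi_1(U_t)/L.\]
By Lemma \ref{lem:phi} and \eqref{eq:in}, we can choose $C_1$ and $C_2$ so that the second term increases by at most $C_2/L-p(X_t)$ in step $t$. Lemma \ref{lem:phi} also gives $0\leq Z_t\leq C_3n$ for $t\leq t_*$.

Let $K>1$. If $X_t=x\in B_t$, then $Z_{t+1}-Z_t$ has conditional mean at most $C_2/L$. By Jensen's inequality, $K^{Z_t-Z_{t+1}}$ has conditional mean at least $K^{-C_2/L}$. If $X_t=x\in A_t$, then the latter mean is at least $K^{-C_2/L}(1+(K-1)p(x))$. Averaging over $x$ with \eqref{eq:out}, the conditional mean of $K^{Z_t-Z_{t+1}}$ is at least
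\[K^{-C_2/L}\Big(1+\frac{c(K-1)}{n^4L}\Big)\geq1-\frac{C_2\log K}L+\frac{c(K-1)}{2n^4L}\geq1+\frac1L.\]
Here we take $K=n^{C_4}$ with $C_4$ large, and $C_0$ so large that $L\geq2C_2\log K$.

The process $K^{-Z_t}$ takes values in $[K^{-C_3n},1]$. Before time $\eta\wedge t_*$, its drift is therefore at least $K^{-C_3n}/L$. It follows that $\EE_U[\eta\wedge t_*]\leq K^{C_3n}L$. Put $\Lambda=2K^{C_3n}$. If $C_0$ is large, then $\Lambda L<t_*$, and Markov's inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:square}}
\emph{Stage 1: Reducing the diameter to order $n$.} Choose $w\in U$ with $\H_U(w)\geq1/n$, and start with $B=\{w\}$ and $A=U\setminus B$. As long as $A$ has an element at distance at least $Cn$ from $B$, require the event of Lemma \ref{lem:step}(2), and transfer the moved element from $A$ to $B$.

The set $B$ stays connected, so its diameter is less than $n$. Lemma \ref{lem:hm}(2) shows that $A$ has harmonic measure at least $c/L$ in the current configuration. Since $B$ grows and $A$ shrinks, the harmonic measure of $B$ stays at least $1/n$. Each required move thus has probability at least $c\,n^{-2}L^{-3}$. After fewer than $n$ moves, the diameter is at most $Cn$.

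\emph{Stage 2: Building $Q_n$.} Call the current elements old, and let $v$ be a highest one. Fill the sites of $v+e_2+Q_n$ in their listed order. Each time, activate a lowest remaining old element, leaving $v$ for last. The first new site is adjacent to $v$, and every later one is adjacent to an earlier one. The activated element is in the bottom row and the new site is in the top row. By Lemmas \ref{lem:step}(1) and \ref{lem:hm}(3), each of these $n$ moves has probability at least $cn^{-4}$.

The two stages together prove the first claim. Stage 2 alone proves the second. \qed

\section{The limit law of the collapse time}\label{sec:limit}

From now on, $n$ is fixed and constants may depend on it unless we call them universal. We write $o_P$ and $O_P$ for bounds in probability as $L\to\infty$.

Suppose that $U$ has profile $(\alpha,m)$ with $|I|\geq2$. For $t\leq L^2$, let $U^i_t$ be the set of elements of $U_t$ within distance $t$ of $U^i$. For large $L$, these sets partition $U_t$. The nonempty ones satisfy the definition of a profile, with the restriction of $\alpha$. Hence a limit which holds along every sequence with a profile holds uniformly over the configurations reachable in $L^2$ steps; otherwise we could extract a sequence along which it fails. We use this without further comment.

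\subsection{Hitting probabilities for well separated clusters}

\begin{lemma}\label{lem:sep}
Let $V$ have a profile with ultrametric $\alpha$ and at least two clusters. There is a $b>0$, depending on $\alpha$, such that the following hold for $i\neq j$.
\begin{enumerate}
\item $\H_V(V^i)\to h_i$, and $\H_V(x)=\H_V(V^i)\,\H_{V^i}(x)+O(e^{-bL})$ for $x\in V^i$.
\item If $\dist(x,V^i)\leq e^{o(L)}$, then $\P_x(S_{\sigma_V}\in V^j)=\frac\pi{2L}(\cc_{ij}+o(1))\,g_{V^i}(x)+O(e^{-bL})$.
\item If $V^i=\{x\}$, then the walk from $x$ first hits $V\setminus\{x\}$ in $V^j$ with probability tending to $\cc_{ij}/\sum_{l\neq i}\cc_{il}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be either $g_V$ or $f_j(z)=\P_z(S_{\sigma_V}\in V^j)$, and put $\nu=\Delta f$. Then $\nu$ is supported on $V$, is bounded by one, and has constant sign on each cluster. The function $f-\aa*\nu$ is harmonic on $\Z^2$ and grows at most logarithmically, so it is constant. The total mass of $\nu$ is one for $g_V$. It is zero for $f_j$, which is bounded.

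Evaluating $f$ at a point of $V^i$ gives
\[f|_{V^i}=\mathrm{const}+\frac{2L}\pi\sum_l(\alpha_{il}+o(1))\,\nu(V^l).\]
This is a small perturbation of the invertible system in Lemma \ref{lem:tree}(1). Therefore $\nu(V^i)\to h_i$ if $f=g_V$, and $\frac{2L}\pi\nu(V^i)\to\cc_{ij}$ if $f=f_j$. This proves the first part of (1). It also proves (3), because there $\P_x(S_{\tau_V}\in V^j)=\Delta f_j(x)$.

Now let $x$ be as in (2), and write
\[f=\nu(V^i)\,g_{V^i}+\aa*\mu+\psi,\qquad\text{where }\mu=\nu|_{V^i}-\nu(V^i)\,\H_{V^i}.\]
By \eqref{eq:g}, $\psi$ is a constant plus the potential of $\nu$ restricted to the other clusters. So its oscillation over $V^i\cup\{x\}$ is $O(e^{-bL})$. As $f$ and $g_{V^i}$ are constant on $V^i$, the oscillation of $\aa*\mu$ over $V^i$ is also $O(e^{-bL})$. Since $\mu$ has total mass zero, $\aa*\mu$ is bounded, and it is harmonic off $V^i$. By the maximum principle, its oscillation over all of $\Z^2$ is $O(e^{-bL})$. We conclude that
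\[\mu=\Delta(\aa*\mu)=O(e^{-bL})\qquad\text{and}\qquad f(x)-f|_{V^i}=\nu(V^i)\,g_{V^i}(x)+O(e^{-bL}).\]
The first estimate completes (1), and the second gives (2).
\end{proof}

\subsection{Convergence to the exchange process}
For use in Section \ref{sec:tail}, we also follow the positions of the clusters. Given the exchange process, let $(\xi_i)_{i\in I}$ be independent, time-changed planar Brownian motions from the origin. Each coordinate of $\xi_i$ gains variance at rate
\[v_i=h_i\,\chi^2(m_i),\]
evaluated at the current state, until site $i$ empties or time $\zeta$ is reached. Afterwards $\xi_i$ is constant.

Call a step of HAT an \emph{exchange} if it moves an element from one cluster to another. Let $\eta$ be the first time at which only one cluster is nonempty, truncated at $L^2$.

\begin{proposition}\label{prop:conv}
Let $U$ have $n$ elements and profile $(\alpha,m)$, with $|I|\geq2$. There are random continuous paths $\xi^L_i$ with the following properties.
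\begin{enumerate}
\item The list of exchanges up to time $\eta$, with their times divided by $L$, converges in distribution to the list of jumps of the exchange process. Jointly with it, $(\xi^L_i)$ converges to $(\xi_i)$ in the uniform topology.
\item Uniformly in $t\leq\eta$, every element of $U^i_t$ lies within $o_P(\sqrt L)$ of the set $U^i+\sqrt L\,\xi^L_i(t/L)$.
\item For fixed $u>0$, uniformly in $uL\leq t\leq\eta$, each cluster $U^i_t$ has diameter $o_P(\sqrt L)$.
\end{enumerate}
\end{proposition}

We prove this together with a bound on the distance traveled during collapse. Let
\[D_t=\max_{s\leq t}\ \max_{x\in U_s}\ \dist(x,U_0).\]

\begin{proposition}\label{prop:disp}
There is a constant $C_n$ such that $\EE_UD_\TT\leq C_n\sqrt{\log(1+\diam(U))}$ for every $n$-element set $U$.
\end{proposition}

The proof is by induction on $n$. We deduce Proposition \ref{prop:conv} for $n$ from Proposition \ref{prop:disp} for $2,\dots,n-1$. Then we deduce Proposition \ref{prop:disp} for $n$.

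\begin{proof}[Proof of Proposition \ref{prop:conv}]
\emph{Step 1: One cluster alone.} Let $(B_s)$ be HAT with $k$ elements, where $2\leq k<n$ and $\log(1+\diam(B_0))=o(L)$. In this step, $\TT$, $\ell_s$ and $\MM_s$ refer to this chain. Theorem \ref{thm:collapse} gives $\EE\TT=o(L)$. By \eqref{eq:gbounds} and Lemma \ref{lem:phi},
\[\EE\sum_{s<\TT}\omega(B_s)\leq C\,\EE\sum_{s<\TT}(1+\log\ell_s)\leq C\big(\EE\TT+\Phi_1(B_0)\big)=o(L).\]
The function $\omega$ is $\pi_k$-integrable by \eqref{eq:gbounds} and Corollary \ref{cor:towers}. The ergodic theorem, applied from time $\TT$, now gives, for each $u>0$,
\begin{equation}\label{eq:erg}
L^{-1}\sum_{s<uL}\omega(B_s)\to u\,\omega_k\qquad\text{in probability.}
\end{equation}

Put $z(s)=\MM_{s\vee\TT}-\MM_\TT$. By the invariance principle of \cite{CGH}, $L^{-1/2}z(L\,\cdot)$ converges to Brownian motion with diffusivity $\chi^2(k)$. The excursions from translates of $Q_k$ have square-integrable lengths, so $\diam(B_s)=o_P(\sqrt L)$ uniformly in $\TT\leq s\leq uL$. The induction hypothesis gives $D_\TT=o_P(\sqrt L)$. Hence, uniformly in $s\leq uL$, every element of $B_s$ lies within $o_P(\sqrt L)$ of $B_0+z(s)$.

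\emph{Step 2: The first exchange, when there is no singleton.} Consider an auxiliary chain $(V_s)_{s\leq L^2}$ from $V_0=U$. At each step it selects cluster $i$ with probability $\H_{V_s}(V^i_s)$. It then performs a step of HAT in $V^i_s$ as if the other clusters were absent. Give the step the \emph{mark} $(i,j)$ if its walk visits another cluster and the first one visited is $j$.

By Lemma \ref{lem:sep}(1), we can couple the two chains so that, with probability $1-O(L^2e^{-bL})$, they agree until the first marked step, at which HAT makes the exchange named by the mark. The clusters of the auxiliary chain are independent copies of HAT, each advanced only when it is selected. By the same lemma, cluster $i$ is selected $(h_iu+o_P(1))L$ times in the first $uL$ steps. So the rescaled paths $z$ of Step 1 converge jointly to independent Brownian motions with diffusivities $v_i$. We use these paths as $\xi^L_i$ until the first exchange.

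It remains to study the marks. Let $\mathcal G$ record all activated sites and landing sites of the auxiliary chain. Given $\mathcal G$, the walks are independent, and each is conditioned only on its own landing site. Let $p^{ij}_s$ be the conditional probability that step $s$ has mark $(i,j)$.

Suppose that step $s$ moves $x$ to $y$, and put $W=V^i_s\setminus\{x\}$. On the other clusters, $g_W$ is at least a constant times $L$, by \eqref{eq:gbounds}. By optional stopping and \eqref{eq:far}, a walk from $x$ visits another cluster and then lands at $y$ with probability $O(g_W(x)g_W(y)\varphi_W(y)/L)$. Dividing by the lower bound of Lemma \ref{lem:step}(1), we find
\[p^{ij}_s=O\big(L^{-1}\log(2+\diam(V^i_s))\big).\]
Thus $p^{ij}_s\leq\delta_L$ for deterministic numbers $\delta_L\to0$.

Let $\bar p^{ij}_s$ be the mean of $p^{ij}_s$ given the past and the selected cluster. It vanishes unless $i$ is selected. In that case, Lemma \ref{lem:sep}(2), applied to $V_s\setminus\{x\}$, gives
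\[\bar p^{ij}_s=\frac\pi{2L}\big(\cc_{ij}+o(1)\big)\,\omega(V^i_s).\]
The exponentially small error has been absorbed, using that $\omega(A)\geq\sum_x\H_A(x)^2\geq1/|A|$ by \eqref{eq:gH}. By \eqref{eq:erg}, the sum $\sum_{s<uL}\bar p^{ij}_s$ converges in probability to $u\cdot\frac\pi2h_i\cc_{ij}\omega_{m_i}$.

The martingale $\sum_s(p^{ij}_s-\bar p^{ij}_s)$ has predictable quadratic variation at most $\delta_L\sum_s\bar p^{ij}_s$. Hence $\sum_{s<uL}p^{ij}_s$ has the same limit. Given $\mathcal G$, the marks therefore converge to independent Poisson processes with the rates of the exchange process. These rates are deterministic, so in the limit the marks are independent of the paths.

\emph{Step 3: The first exchange, when there is a singleton.} In each step, a singleton cluster $i$ is activated with probability $h_i+o(1)$, and its element then moves according to Lemma \ref{lem:sep}(3). An exchange from a larger cluster has probability $o(1)$, by Lemma \ref{lem:sep}(2) and \eqref{eq:gbounds}. So the first exchange takes $O_P(1)$ steps, and in the limit it follows rule (2) of the exchange process. We keep $\xi^L_i$ constant during these steps.

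\emph{Step 4: Iteration.} The exchange process almost surely makes finitely many jumps. Apply Steps 2 and 3 after each exchange, using the strong Markov property, and concatenate the paths. This proves (1). The errors from Step 1 add up over the $O_P(1)$ periods between exchanges, and each exchange adds $O(1)$ to them. This proves (2).

If the chain does not reach $\eta$ through Step 3 alone, then the first period without singletons begins at time $O_P(1)$. By Step 1, after $o_P(L)$ further steps all clusters have diameter $o_P(\sqrt L)$, until that period ends. Applying (2) from then on shows that this persists until $\eta$, which proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disp}]
We claim that there is a $K$ such that, whenever $d=\diam(U)$ is large enough,
\begin{equation}\label{eq:half}
\PP_U\big(\diam(U_t)\leq d^{1/4}\text{ and }D_t\leq K\sqrt{\log d}\text{ for some }t\big)\geq\tfrac12.
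\end{equation}
Otherwise \eqref{eq:half} fails along a sequence with $K,d\to\infty$, and we may assume that this sequence has a profile at scale $L=\log d$. By Proposition \ref{prop:conv}, $D_\eta=O_P(\sqrt L)$, and $\diam(U_\eta)\leq e^{o(L)}$ with probability tending to one. This is a contradiction.

Now let $\diam(U)\leq d$ with $d$ large, and let $T\leq\TT$ be the first time $t\geq0$ with $\diam(U_t)\leq\sqrt d$. Put $\rho=K\sqrt{2\log d}$. Divide $[0,T]$ into stretches, ending a stretch when some element is farther than $\rho$ from the configuration with which the stretch began. Each stretch adds at most $\rho+1$ to $D_T$. The first $\lfloor\sqrt d\rfloor$ stretches begin with diameters in $(\sqrt d,d^2]$. By \eqref{eq:half}, each of them is the last with conditional probability at least $\frac12$. If there are more stretches, we use $D_T\leq\TT$. The Cauchy--Schwarz inequality and Theorem \ref{thm:collapse} give
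\[\EE_UD_T\leq2(\rho+1)+\big(2^{-\lfloor\sqrt d\rfloor}\,\EE_U\TT^2\big)^{1/2}\leq C\sqrt{\log d}.\]
Let $F(d)$ be the maximum of $\EE_UD_\TT$ over $\diam(U)\leq d$. It is finite by Theorem \ref{thm:collapse}. We have shown that $F(d)\leq F(\sqrt d)+C\sqrt{\log d}$ for large $d$, and iterating this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
The lower bound in \eqref{eq:gamma} needs one more estimate. It comes from the stationarity of the logarithmic energy.

\begin{lemma}\label{lem:omega}
There is a universal $C$ such that $m^{-1}\leq\omega_m\leq Cm^{-1/2}$ for all $m\geq2$. Also, $\omega_2=1$.
\end{lemma}

\begin{proof}
The lower bound was noted in Step 2 above, and $\omega_2=\aa(e_1)=1$. For the upper bound, let $\mathcal E(A)$ be the sum of $\aa(x-z)$ over unordered pairs in $A$. It is $\pi_m$-integrable by Corollary \ref{cor:towers}. Suppose that $x$ is activated, and put $W=A\setminus\{x\}$ and $\tau=\tau_W$. By \eqref{eq:g}, the mean change in $\mathcal E$ is
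\[\sum_{z\in W}\big(\E_x\,\aa(S_{\tau-1}-z)-\aa(x-z)\big)=-(m-1)\,g_W(x)+\E_x\sum_{z\in W}\big(\aa(S_{\tau-1}-z)-\aa(S_\tau-z)\big).\]
The last sum is at most $\sum_{z\in W}C/(1+|S_\tau-z|)\leq C\sqrt m$, because the sites $z$ are distinct. At stationarity the mean change is zero, so $(m-1)\,\omega_m\leq C\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
If $|I|=1$, then $\zeta=0$ and the convergence follows from Theorem \ref{thm:collapse}. Otherwise, the diameter exceeds $R$ before time $\eta$ when $L$ is large, and $\eta/L$ converges to $\zeta$ by Proposition \ref{prop:conv}. The surviving cluster has diameter $e^{o(L)}$, so Theorem \ref{thm:collapse} gives $\TT(R)-\eta=o_P(L)$. This proves convergence in distribution. The tail bound of Theorem \ref{thm:collapse} shows that all moments of $\TT(R)/L$ stay bounded, so they converge too.

Any sequence of maximizers in the definition of $\gamma_n$ has a subsequence with a profile at scale $\log d$, and then $\alpha\leq1$. So the limit superior is at most $\sup\EE\zeta$. Conversely, let $\alpha\leq1$. List the leaves of its tree as $1,\dots,k$ in a planar order, so that
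\begin{equation}\label{eq:line}
\alpha_{ij}=\max_{i\leq l<j}\beta_l\quad\text{for }i<j,\qquad\text{where }\beta_l=\alpha_{l,l+1}.
\end{equation}
Place vertical segments of sizes $m_1,\dots,m_k$ along a horizontal line, with spacings $\lceil d^{\beta_l}/(2n)\rceil$. For large $d$, this configuration has diameter at most $d$, and it has profile $(\alpha,m)$. So the limit inferior is at least $\sup\EE\zeta$.

When $n=4$, time passes only in states with two pairs. If their sites are at distance $\alpha_{12}\leq1$, then the total jump rate is $\pi/(4\alpha_{12})$, and absorption follows the first jump at once. Hence $\gamma_4=4/\pi$.

The upper bound in \eqref{eq:gamma} is Theorem \ref{thm:collapse}. For the lower bound, take two sites with $\alpha_{12}=1$ and $m=(\lfloor n/2\rfloor,\lceil n/2\rceil)$. The process makes at least $cn$ jumps from states in which both sites hold at least $\max\{2,n/4\}$ particles. By Lemma \ref{lem:omega}, the total rate in such states is at most $Cn^{-1/2}$. Here $c$ and $C$ are universal.
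\end{proof}

\section{The tail of the stationary distribution}\label{sec:tail}

\subsection{The constant $\kappa_n$}
Fix $n\geq4$. Let $\mathcal A$ be the set of ultrametrics $\alpha$ on $\{1,\dots,k\}$, for $2\leq k\leq n/2$, such that $\alpha_{1k}=\max\alpha=1$. Let $\Omega_k$ be the set of ways to place $n$ particles on $k$ sites with at least two on each. Let $\varsigma$ be the time at which the exchange process leaves $\Omega_k$, and let $\mathcal L_\alpha$ be the generator of the process killed at that time. It is an irreducible matrix indexed by $\Omega_k$.

Regard $v_1+v_k$ as a diagonal matrix, and let $\lambda_\alpha(\kappa)$ be the Perron eigenvalue of $\mathcal L_\alpha+\frac12\kappa^2(v_1+v_k)$. It increases strictly to infinity with $\kappa\geq0$. Define
\begin{equation}\label{eq:kappa}
\kappa_n=\inf\big\{\kappa\geq0:\lambda_\alpha(\kappa)\geq0\text{ for some }\alpha\in\mathcal A\big\}.
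\end{equation}

\begin{lemma}\label{lem:kappa}
We have $0<\kappa_n<\infty$ and $\kappa_4=\pi$. For $0\leq\kappa<\kappa_n$,
\[M(\kappa):=\sup_{\alpha\in\mathcal A}\ \max_{m\in\Omega_k}\ \EE_m\exp\Big(\frac{\kappa^2}2\int_0^\varsigma(v_1+v_k)\,ds\Big)<\infty.\]
\end{lemma}

\begin{proof}
Let $\delta=\alpha_{ij}$ be the least positive value of $\alpha$. By Lemma \ref{lem:tree}(2), every state of $\Omega_k$ has total jump rate at most $C/\delta$, and jumps from $i$ to $j$ have rate at least $c/\delta$. At most $n$ consecutive such jumps force an exit. Hence $\EE_m\varsigma\leq C\delta$ for all $m$, and by the Markov property
\[\PP_m(\varsigma>u)\leq e^{1-cu/\delta}.\]
The constants depend only on $n$. In particular, $\lambda_\alpha(0)\leq-c$. The $v_i$ are bounded uniformly in $\alpha$, so $\kappa_n>0$. Clearly $\kappa_n<\infty$.

The same tail bound controls the expectation in $M(\kappa)$ when $\delta$ is below some $\delta_0>0$. The remaining ultrametrics form a compact set. On this set $\lambda_\alpha(\kappa)<0$, so the vector of expectations is finite and equals $(\mathcal L_\alpha+\frac12\kappa^2(v_1+v_k))^{-1}\mathcal L_\alpha\1$. This is continuous in $\alpha$ by Lemma \ref{lem:tree}(1), and therefore bounded.

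For $n=4$, there is one ultrametric and one state, and $\lambda_\alpha(\kappa)=-\frac\pi4+\frac12\kappa^2\chi^2(2)$. In the pair $\{o,e_1\}$, the element $e_1$, if activated, lands at $y\sim o$ with probability $\frac14(2-\aa(y-e_1))$. The values $\aa(e_1\pm e_2)=4/\pi$ and $\aa(2e_1)=4-8/\pi$ give a mean square jump of $4/\pi$. By symmetry, the center of mass is a martingale, and its steps have mean square $1/\pi$. Thus $\chi^2(2)=1/(2\pi)$ and $\kappa_4=\pi$.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm:tail}}
Fix $0<\kappa<\kappa'<\kappa_n$. Consider any data $(\alpha,m)$ with $\max\alpha=1$, a pair with $\alpha_{ij}=1$, and a unit vector $\mathbf e$. Let $\zeta_{ij}$ be the first time at which $i$ or $j$ is empty, and put $\Sigma=\int_0^{\zeta_{ij}}(v_i+v_j)\,ds$. The set of occupied sites changes fewer than $n$ times, so Lemma \ref{lem:kappa} gives $\EE\,e^{\kappa'^2\Sigma/2}\leq M(\kappa')^n$. Conditioning on the exchange process and using the exponential maximal inequality for Brownian motion,
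\begin{equation}\label{eq:max}
\PP\Big(\max_{s\leq\zeta_{ij}}\big(\xi_i(s)-\xi_j(s)\big)\cdot\mathbf e\geq K\Big)\leq M(\kappa')^ne^{-\kappa'K}.
\end{equation}
Fix $K$ so large that $n^2M(\kappa')^ne^{-\kappa'K}<e^{-\kappa K}$. We claim that, whenever $d=\diam(U)$ is large enough,
\begin{equation}\label{eq:stage}
\PP_U\big(\text{the diameter reaches }d+K\sqrt{\log d}\text{ before it falls to }\sqrt d\text{ or below}\big)\leq e^{-\kappa K}.
\end{equation}

If not, take a sequence of counterexamples with a profile at scale $L=\log d$. We may assume that the direction from $U^j$ to $U^i$ converges to a unit vector $\mathbf e_{ij}$. With probability tending to one, the diameter is below $\sqrt d$ at time $\eta$. Let $t\leq\eta$, $x\in U^i_t$ and $y\in U^j_t$. If $\alpha_{ij}<1$, then $|x-y|<d$ for large $d$. If $\alpha_{ij}=1$, then Proposition \ref{prop:conv}(2) gives
\[|x-y|\leq d+\sqrt L\,\big(\xi^L_i(t/L)-\xi^L_j(t/L)\big)\cdot\mathbf e_{ij}+o_P(\sqrt L).\]
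Proposition \ref{prop:conv}(1), the bound \eqref{eq:max}, and a union bound over pairs now give a contradiction. This proves \eqref{eq:stage}.

Let $p_r$ be the greatest probability, over configurations with diameter in $(\sqrt r,\sqrt r+1]$, that the diameter reaches $r$ before it falls to $\sqrt r$ or below. This requires at least $\lfloor(r-\sqrt r-1)/(K\sqrt{\log r}+1)\rfloor$ successive occurrences of the event in \eqref{eq:stage}. By the strong Markov property,
\[p_r\leq\exp\big(-(\kappa-o(1))\,r/\sqrt{\log r}\big).\]
From $Q_n$, the diameter reaches $r$ within $r^2$ steps with probability at most $r^2p_r$, by a union bound over the time of the preceding upcrossing of $\sqrt r$. Decomposing $\pi_n$ over an excursion from $Q_n$, we obtain
\[\pi_n(\diam\geq r)\leq r^4p_r+\EE_{Q_n}\big[\TT;\,\TT>r^2\big].\]
The last term is $O(e^{-r})$ by Theorem \ref{thm:collapse}. Letting $\kappa\uparrow\kappa_n$ proves the upper bound. \qed

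\subsection{The lower bound in Theorem \ref{thm:tail}}\label{sec:lower}
Fix $\kappa>\kappa_n$ and $\alpha\in\mathcal A$ with $\lambda_\alpha(\kappa)>0$. The leaves $1$ and $k$ meet only at the root, so we may relabel the other leaves to make \eqref{eq:line} hold. We will line up $k$ clusters and drive the outer two apart, occasionally rebuilding parts of the configuration to preserve $\alpha$.

Put $L=\log r$ and $b_l=\lceil r^{\beta_l}L^{-3}\rceil$. For $i<j$, let $Y_{ij}$ be the least first coordinate in $U^j$ minus the greatest first coordinate in $U^i$. Call $Y=Y_{1k}$ the \emph{span}. Call $U=U^1\cup\dots\cup U^k$ \emph{admissible} if each cluster has at least two elements and diameter at most $L$, and
\[Y_{l,l+1}\geq b_l\quad\text{and}\quad\diam(U^l\cup U^{l+1})\leq r^{\beta_l}L^2\qquad\text{for }1\leq l<k.\]
As $r\to\infty$, every sequence of admissible configurations has a subsequence with profile $(\alpha,m)$, for some $m\in\Omega_k$.

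\emph{Step 1: One block.} For $u>0$, let $N_l$ be the first coordinate of $\xi_l(u)$. Given a path of the exchange process with $\varsigma>u$, the $N_l$ are independent centered Gaussians with variances comparable to $u$. So $N_1<\dots<N_k$ with probability at least some $c>0$ which does not depend on $u$. Tilting by $e^{\kappa(N_k-N_1)}$ shifts $N_k$ up and $N_1$ down, which only increases this probability. By the Feynman--Kac formula, for all $m\in\Omega_k$,
\[\EE_m\big[e^{\kappa(N_k-N_1)};\,\varsigma>u,\ N_1<\dots<N_k\big]\geq c\,\EE_m\Big[e^{\frac{\kappa^2}2\int_0^u(v_1+v_k)ds};\,\varsigma>u\Big]\geq c'e^{\lambda_\alpha(\kappa)u}.\]
Fix $u$ so that the right-hand side exceeds two.

A \emph{block} consists of $\lceil uL\rceil$ steps. It \emph{succeeds} if, at its end, every cluster has at least two elements and diameter at most $L$, and every $Y_{ij}$ has strictly increased. By Proposition \ref{prop:conv}(2), as long as the clusters survive, $Y_{ij}$ increases by at least the first coordinate of $\sqrt L(\xi^L_j-\xi^L_i)$, less $o_P(\sqrt L)$. Parts (1) and (3) of that proposition and Fatou's lemma then show that, for all large $r$ and all admissible $U$,
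\begin{equation}\label{eq:block}
\EE_U\big[e^{\kappa(Y'-Y)/\sqrt L};\text{ the block succeeds}\big]\geq1,
\end{equation}
where $Y'$ is the span at the end of the block.

\emph{Step 2: Rebuilding.} Let $\beta<1$ be one of the values $\beta_l$. A \emph{$\beta$-group} is a maximal run $U^i,\dots,U^j$ of two or more clusters with $\beta_i,\dots,\beta_{j-1}\leq\beta$. No group contains both $U^1$ and $U^k$. We rebuild a group as follows, with left and right interchanged if it contains $U^k$.

Let $w$ be a highest element of $U^i$. Stack all other elements of the group in a vertical segment above $w$, always activating a lowest element which has not yet been stacked. Move the top two elements to $w+e_1$ and $w+2e_1$. Advance this pair to the right, by repeatedly moving its rear element to the front, until the front is at $w+b_ie_1$. This is the treadmilling of \cite{CGH}. Stack the rear element above the front one. Then transfer elements from the top of the first segment to the top of the second, until the first has its original size $|U^i|$. Continue from the second segment with spacing $b_{i+1}$, and so on. The result is a row of segments with the original sizes and spacings $b_i,\dots,b_{j-1}$.

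Rebuilding all $\beta$-groups takes $O(r^\beta L^{-3})$ moves. Each group stays within its former range of columns, so the gaps outside the groups do not decrease. The clusters $U^1$ and $U^k$ stay in columns which they occupied, so the span does not decrease, and it increases by at most $2L$.

In each move, the vacated site and the filled site are both endpoints of vertical rays which contain no other element. Both sites therefore have positive harmonic measure. By \eqref{eq:least} and Lemma \ref{lem:step}(1), each move has probability at least $c/L$, provided that the diameter is at most $r^2$. Starting from $Q_n$, the same procedure builds an admissible row of $k$ segments in $O(rL^{-3})$ moves.

\emph{Step 3: Iteration.} Start from this row. Round $q$ consists of a block, followed by the rebuilding of the $\beta$-groups for each value $\beta<1$ such that $\lceil r^\beta\rceil$ divides $q$. The round succeeds if the block succeeds and the prescribed moves occur. Stop when a round fails or ends with span at least $r$. Each successful round increases the span by at least one and by at most $O(L)$. So there are at most $r$ rounds, $O(rL^{-3})$ prescribed moves, and $O(rL)$ steps in all.

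We check that the configuration stays admissible. Only the bounds on $\diam(U^l\cup U^{l+1})$ are not immediate. If $\beta_l=1$, the bound follows from the count of steps. If $\beta_l=\beta<1$, then the $\beta$-group containing $U^l$ has diameter $O(r^\beta)$ at the start, and after every rebuilding at level $\beta$ or higher. Until the next such rebuilding, $O(r^\beta L)$ steps occur, including those of rebuildings at lower levels. Each adds at most one to the diameter of the group, as required.

Let $\varrho_q$ be the deterministic lower bound from Step 2 on the probability of the prescribed moves in round $q$. Then
\[\prod_{q\leq r}\varrho_q\geq\exp(-CrL^{-3}\log L).\]
Let $Y(q)$ be the span after round $q$. By \eqref{eq:block}, until we stop,
\[(\varrho_1\cdots\varrho_q)^{-1}\,e^{\kappa Y(q)/\sqrt L}\,\1\{\text{rounds }1,\dots,q\text{ succeed}\}\]
is a submartingale, and its initial value is at least one. If no round fails, then the final span is at most $r+O(L)$. By optional stopping, the span reaches $r$ with probability at least $\exp(-(\kappa+o(1))r/\sqrt L)$. The cost of building the initial row from $Q_n$ is absorbed in the $o(1)$ term.

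The diameter is at least the span, and all of this takes fewer than $r^2$ steps. By stationarity and a union bound over time,
\[(r^2+1)\,\pi_n(\diam\geq r)\geq\pi_n(Q_n)\exp\big(-(\kappa+o(1))\,r/\sqrt{\log r}\big).\]
Letting $\kappa\downarrow\kappa_n$ completes the proof of Theorem \ref{thm:tail}. \qed

\appendix
\section{The tree network}

\begin{lemma}\label{lem:tree}
Let $\alpha$ be an ultrametric on $k\geq2$ points.
\begin{enumerate}
\item For every $f\in\R^k$ and $a\in\R$, the system
\[b+\sum_l\alpha_{il}\nu_l=f_i\quad(1\leq i\leq k),\qquad\sum_l\nu_l=a\]
has a unique solution $(b,\nu)$. If $f=0$ and $a=1$, then $\nu=h$. If $f=\1_{\{j\}}$ and $a=0$, then $\nu_i=\cc_{ij}$ for $i\neq j$. In particular, $h$ and $\cc$ are continuous in $\alpha$.
\item Let $\delta$ be the least positive value of $\alpha$. Then $h_i\geq k^{-k}$ and $\cc_{ij}\leq1/\delta$ for all $i\neq j$. If $\alpha_{ij}=\delta$, then $\cc_{ij}\geq1/(k\delta)$.
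\end{enumerate}
\end{lemma}

\begin{proof}
Hold the leaves at potentials $f$, and let a current $a$ enter at the root, which has height $H=\max\alpha$. Let $\nu_l$ be the current which exits at $l$. At height $s$, the downward current along the ancestral line of $i$ is $\sum_{l:\,\alpha_{il}<s}\nu_l$. So the drop in potential from the root to $i$ is $\sum_l(H-\alpha_{il})\nu_l$, and $\nu$ solves the system for a suitable $b$. A square system which is solvable for every right-hand side is invertible. This proves (1).

Consider a branch point at height $s$, with all leaves grounded. Every leaf is at distance at least $s$ from it, so its effective conductance to the leaves is at most $k/s$. The conductance through any one downward edge is at least $1/s$. Each downward edge therefore carries at least a fraction $1/k$ of the current which arrives from above. This gives $h_i\geq k^{-k}$.

The edge at each leaf has length at least $\delta$, so $\cc_{ij}\leq1/\delta$. If $\alpha_{ij}=\delta$, then $i$ and $j$ are both joined by edges of length $\delta$ to the same branch point. When $j$ has potential one and the other leaves are grounded, this point has potential at least $(1/\delta)/(k/\delta)=1/k$. Hence $\cc_{ij}\geq1/(k\delta)$.
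\end{proof}

\end{document}
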